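# Majorization for the channels that add many boxes to a Young diagram, and the Wehrl inequality for rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reuvers showed that, for the channels of $U(d)$ that add or remove one box of a Young diagram, the output of a coherent state majorizes every other output. We prove this for the Cartan channels that add a row or a column of $h$ boxes, provided distinct row lengths differ by at least $(h-1)(h+4d)$. We also prove it for an arbitrary diagram added to a wide rectangle, and for the one-box Cartan channels of $SO(n)$. The corresponding conjecture for $Sp(2r)$ is shown to hold exactly when $r\le2$, and the mixed minimizers of the one-box channels of $U(d)$ are determined. In the semiclassical limit, we prove the Wehrl inequality for all convex functions and all rectangular diagrams.

## 1. Introduction

Lieb and Solovej [LS14] deduced the Wehrl inequality for spins from a statement about quantum channels. Tensor a state on $V_\lambda$ with the identity on $V_\alpha$, and compress it to the top summand $V_{\lambda+\alpha}$. For $SU(2)$, the output of a coherent state under this *Cartan channel* majorizes all other outputs. They extended this to $U(d)$ when $\lambda$ and $\alpha$ are single rows [LS16], and Aschieri asked whether it always holds (see [R, §1]).

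Reuvers [R] proved majorization for arbitrary $\lambda$ when a single box is added or removed, in any row. He also found that it can fail for general $\alpha$. He asked what happens when $\mathbb C^d$ is replaced by a symmetric or exterior power, conjectured a symplectic version of his theorem, and left open the mixed minimizers of two of his channels [R, §2.7, Problems 4, 3 and 1].

Our main result, Theorem 2.1, passes from one box to any number $h$ of boxes in the Cartan case. It requires that
$$\text{each }\lambda_i-\lambda_{i+1}\text{ is either }0\text{ or at least }(h-1)(h+4d).\tag{1}$$
For $h=1$ this is no restriction, and we recover the Cartan case of [R] by a different argument. For fixed $h$ and $d$, it holds for a set of diagrams of density one. The same method treats arbitrary $\alpha$ when $\lambda$ is a wide rectangle, and all one-box Cartan channels of $SO(n)$. We also settle Problems 3 and 1.

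Condition (1) excludes the semiclassical limit $h\to\infty$. There, Sugita [Su] proved the bounds on integer moments, and Zhang proved the bounds on the entropy and on all moments of order $p>1$ (as reported in [R, §1]). For general convex functions, the Wehrl inequality for non-symmetric representations of $SU(d)$ is listed as open in [GO]. Theorem 2.7 proves it for all rectangles, which include the fermionic representations.

We have not been able to remove (1), and we do not treat the addition of several boxes outside the Cartan case.

The main idea is to write the whole channel as a positive combination of maps that obey a Pauli principle. This is possible because a covariant map is determined by its value on one coherent state. Section 3.1 gives the plan and the sources of the ingredients.

## 2. Main results

### 2.1 Notation

The group $G$ is $U(d)$, $SO(n)$ with $n\ge3$, or the compact group $Sp(2r)$. Weights are written in the usual orthonormal basis $(e_a)$, and the same symbols denote the basis of the defining representation. The irreducible representation $V_\lambda$ has unit highest weight vector $v_\lambda$, and $\rho_0=|v_\lambda\rangle\langle v_\lambda|$. The coherent states are the conjugates of $\rho_0$.

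If $\gamma_i$ are the simple roots, the *gaps* of $\lambda$ are $m_i=2(\lambda,\gamma_i)/(\gamma_i,\gamma_i)$. For $U(d)$ they are $\lambda_i-\lambda_{i+1}$.

We write $s_k(A)$ for the sum of the $k$ largest eigenvalues of $A$. The relation $A\prec B$ means that the traces agree and $s_k(A)\le s_k(B)$ for all $k$. The function $s_k$ is convex and subadditive [MOA].

### 2.2 The channels

Let $W=V_\alpha$. For an operator $K$ on $V_\lambda\otimes W$, put
$$K[\rho]=\operatorname{Tr}_{V_\lambda}\big((\rho\otimes\mathbf 1)K\big).$$
Let $P$ project onto a summand $V_\mu$ of multiplicity one, and let $\kappa=\dim V_\mu/\dim V_\lambda$. Define
$$\Phi(\rho)=\kappa^{-1}P(\rho\otimes\mathbf 1)P,\qquad \Psi(\rho)=\kappa^{-1}P[\rho].$$
Up to a transposition, $\Psi$ is the channel complementary to $\Phi$. The Cartan case is $\mu=\lambda+\alpha$.

We say that *majorization holds* if $\Phi(\rho)\prec\Phi(\rho_0)$ and $\Psi(\rho)\prec\Psi(\rho_0)$ for every density matrix $\rho$. For $\rho=|\psi\rangle\langle\psi|$ and $Aw=P(\psi\otimes w)$, we have $\kappa\Phi(\rho)=AA^\dagger$ and $\kappa\Psi(\rho)=A^\dagger A$. By convexity of $s_k$, the statements for $\Phi$ and for $\Psi$ are therefore equivalent. We work with $\Psi$, and write
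$$\tau=P[\rho_0].$$

In this language, [R, Thm. 2.2 and §3.2] says the following. For $G=U(d)$, $W=\mathbb C^d$ and $\mu=\lambda+e_i$, majorization holds, and for $k\le d-i+1$ the $k$ largest entries of the diagonal matrix $\tau$ are those at $e_i,\dots,e_{i+k-1}$.

### 2.3 Adding many boxes

**Theorem 2.1 (Rows and columns).** *Let $G=U(d)$, and let $W$ be $\operatorname{Sym}^h\mathbb C^d$, $\wedge^h\mathbb C^d$, or the dual of one of these. If $\lambda$ satisfies (1), majorization holds for the Cartan channel. For exterior powers, the bound in (1) may also be replaced by $\binom{d-2}{h-1}$.*

*For $W=\operatorname{Sym}^h\mathbb C^d$, the eigenvalue of $\tau$ on the vector of weight $\theta$ is*
$$\tau_\theta=\prod_{n=1}^{d-1}\frac{(\theta_1+\dots+\theta_n+n+\lambda_1-\lambda_n)_{m_n}}{(h+n+\lambda_1-\lambda_n)_{m_n}},\tag{2}$$
*where $(x)_m=x(x+1)\cdots(x+m-1)$.*

For exterior powers, the eigenvalues follow from the recursion (7) below.

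General $\alpha$ is ruled out by [R, Rem. 2.4], but this obstruction disappears for wide rectangles.

**Theorem 2.2 (Wide rectangles).** *Let $G=U(d)$. For every $\alpha$ there is an $m_0$ such that majorization holds for the Cartan channel whenever $\lambda=(m^k)$ with $m\ge m_0$.*

### 2.4 Orthogonal and symplectic groups

**Theorem 2.3.** *For $G=SO(n)$ and $W=\mathbb C^n$, majorization holds for the Cartan channel for every $\lambda$.*

For the other rows of $SO(n)$, numerical counterexamples are reported in [R, §2.7]. For $Sp(2r)$, it is conjectured there that every row works.

**Theorem 2.4.** *Let $G=Sp(2r)$, $W=\mathbb C^{2r}$ and $\mu=\lambda+e_i$.*

*(a) If $r\le2$, majorization holds for all $\lambda$ and $i$ with $\mu$ dominant.*

*(b) If $r\ge3$, it fails for $\lambda=(4^{r-3},3,2,1)$ and $i=r-2$.*

For $Sp(6)$, the coherent state gives $s_4(\Psi(\rho_0))=553/693$, and another state gives at least $554/693$. This example lies in the range where [R] saw no violation among the cases tested numerically. Our computation is exact.

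### 2.5 Minimal output entropy and the mixed minimizers

Majorization orders the traces of concave functions [MOA], which gives the following.

**Corollary 2.5.** *In Theorems 2.1–2.3 and 2.4(a), coherent states minimize the von Neumann entropy and all Rényi entropies of the outputs of $\Phi$ and $\Psi$.*

Now let $T:V_{\lambda+e_j}\to V_\lambda\otimes\mathbb C^d$ be the isometric intertwiner for $U(d)$, and let $\Phi_-(\rho)=\operatorname{Tr}_{\mathbb C^d}T\rho T^\dagger$. The pure minimizers of its output entropy are found in [R]. For a unit vector $x\in\mathbb C^d$, let $N_x$ denote the action of $|x\rangle\langle x|\in\mathfrak{gl}_d$.

**Proposition 2.6.** *The output entropy of $\Phi_-$ has a minimizer that is not pure if and only if $j=1$ and $\lambda_1=\lambda_2$. In that case the minimizers are given by $T\rho T^\dagger=|\eta\rangle\langle\eta|\otimes\sigma$, with $\sigma$ supported on the span of the $x$ for which $N_x\eta=\lambda_1\eta$.*

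The duality of [R, §2.4] transfers this to the channel that adds the box.

### 2.6 The Wehrl inequality for rectangles

Let $Q_\rho(g)=\langle gv_\lambda,\rho\,gv_\lambda\rangle$ be the Husimi function.

**Theorem 2.7.** *Let $\lambda=(m^k)$ with $0\le k\le d$. For every density matrix $\rho$ on $V_\lambda$ and every continuous convex $f:[0,1]\to\mathbb R$,*
$$\int_{U(d)}f(Q_\rho(g))\,dg\le\int_{U(d)}f(Q_{\rho_0}(g))\,dg .$$

The cases $k=1$ and $k=d-1$ are [LS16]. The main step, Proposition 3.8, is the $h\to\infty$ counterpart of Theorem 2.1 for rectangles. It needs no condition on $m$.

### 2.7 Open problems

1. *Small gaps.* Does Theorem 2.1 hold without (1)? Our method cannot show this. For $d=2$ and $\lambda=(m)$, the coherent-state output of a covariant map into $\operatorname{Sym}^h\mathbb C^2$ is a polynomial of degree at most $m$ in the weight. For $m<h$, it therefore cannot be the projection onto the highest weight.
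2. *Entropy.* Do coherent states still minimize the output entropy in Theorem 2.4(b)?
3. *Other diagrams.* Does Theorem 2.7 hold for every $\lambda$?

## 3. Proofs

### 3.1 Strategy

1. *Reduction to projections.* It suffices that each spectral projection of $\tau$ onto its large eigenvalues be the coherent-state output of a covariant map with values between $0$ and $\mathbf 1$ (Lemma 3.2).
2. *Two constructions of such maps.* The first uses fermions whose one-particle space is $W$ (Proposition 3.3). It combines Kostant's use of exterior powers of Borel-stable subspaces [Ko] with the discarding of spectator columns in [R, §3.4]. The second solves a triangular linear system (Proposition 3.4).
3. *The coherent state.* Both constructions need the eigenvalues of $\tau$ to increase under raising operators. We check this with an integral formula and with a recursion of the type found in [ABRR]. For $Sp(2r)$ this monotonicity fails, and the mechanism of [R, Rem. 2.3] then yields a counterexample.
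4. *The semiclassical limit.* We combine the removal of particles, as in [LS16], with integration over level sets, as in [NT, KNOT].

### 3.2 Pauli subspaces

For each positive root $\gamma$, choose root vectors $E_\gamma$ and $F_\gamma=E_\gamma^\dagger$ such that $[E_\gamma,F_\gamma]$ acts on the weight $\theta$ as $(\theta,\gamma)$. Let $\delta$ be half the sum of the positive roots, and put $c(\theta)=(\theta,\theta+2\delta)$. With $(H_i)$ an orthonormal basis of the Cartan subalgebra, the operator
$$\Omega=\sum_iH_i\otimes H_i+\sum_{\gamma>0}(E_\gamma\otimes F_\gamma+F_\gamma\otimes E_\gamma)$$
acts on a summand $V_{\lambda+\theta}$ of $V_\lambda\otimes W$ by the Casimir value
$$\omega(\theta)=(\lambda,\theta)-\tfrac12\big(c(\alpha)-c(\theta)\big).\tag{3}$$

Let $L\subseteq G$ be generated by the maximal torus and the subgroups belonging to the simple roots with $m_i=0$. It fixes $\rho_0$, so the value of a covariant map at $\rho_0$ commutes with $L$. Call an $L$-invariant subspace of $W$ *upper* if all $E_\gamma$ preserve it, and *lower* if all $F_\gamma$ do. The orthogonal complement of an upper subspace is lower.

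**Lemma 3.1.** *The coherent projections span $\mathcal B(V_\lambda)$. Hence a covariant linear map $\Gamma$ is determined by $\Gamma(\rho_0)$, and $\operatorname{Tr}\Gamma(\rho)$ is the same for all density matrices $\rho$.*

*Proof.* Their span is stable under commutators with the Lie algebra. Since $[F_\gamma,|x\rangle\langle v_\lambda|]=|F_\gamma x\rangle\langle v_\lambda|$, it contains every $|x\rangle\langle v_\lambda|$. The identity
$$[E_\gamma,|x\rangle\langle y|]=|E_\gamma x\rangle\langle y|-|x\rangle\langle F_\gamma y|$$
then gives every $|x\rangle\langle y|$ by induction. ∎

Call $U\subseteq W$ a *Pauli subspace* if some covariant linear map $\Gamma_U:\mathcal B(V_\lambda)\to\mathcal B(W)$ satisfies
$$\Gamma_U(\rho_0)=\Pi_U,\qquad 0\le\Gamma_U(\rho)\le\mathbf 1\quad\text{for all density matrices }\rho,$$
where $\Pi_U$ is the projection onto $U$. The *level subspaces* of $\tau$ are the sums of its eigenspaces with eigenvalue above a given threshold. We call $\tau$ *monotone* if they are all upper.

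**Lemma 3.2.** *If all level subspaces of $\tau$ are Pauli subspaces, majorization holds.*

*Proof.* Write $\tau=\sum_jc_j\Pi_{U_j}$, with $c_j\ge0$ and nested level subspaces $U_j$. By Lemma 3.1, $P[\rho]=\sum_jc_j\Gamma_{U_j}(\rho)$ and $\operatorname{Tr}\Gamma_{U_j}(\rho)=\dim U_j$. Therefore
$$s_k(P[\rho])\le\sum_jc_j\min(k,\dim U_j)=s_k(\tau).\qquad∎$$

**Proposition 3.3.** *Let $U$ be upper, and let $\lambda_U$ be the sum of its weights, with multiplicity. Then $\lambda_U$ is dominant, and its $i$-th gap vanishes whenever $m_i=0$. If $\lambda-\lambda_U$ is dominant, then $U$ is a Pauli subspace.*

*Proof.* Let $n=\dim U$. The Slater determinant of $U$ is a highest weight vector of weight $\lambda_U$ in $\wedge^nW$, and its line is $L$-invariant. This proves the first assertion.

If $\lambda-\lambda_U$ is dominant, embed $V_\lambda$ in $V_{\lambda-\lambda_U}\otimes\wedge^nW$ by sending $v_\lambda$ to the tensor product of the two highest weight vectors. Trace out the first factor, and let $\Gamma_U(\rho)$ be the one-particle density matrix of the resulting fermionic state, normalized to have trace $n$. It equals $\Pi_U$ for $\rho_0$, and it lies between $0$ and $\mathbf 1$ by the Pauli principle. ∎

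### 3.3 A polynomial bound on the gaps

For symmetric powers, the gaps of $\lambda_U$ can be far larger than the bound in (1). The next construction avoids this.

**Proposition 3.4.** *Let $h\ge2$, and let $W$ be as in Theorem 2.1. If $\lambda$ satisfies (1), every upper subspace of $W$ is a Pauli subspace.*

*Proof.* We first prove the following claim: for every lower subspace $D$ there is an invariant operator $K\ge0$ on $V_\lambda\otimes W$ with $K[\rho_0]=\Pi_D$.

Let $w$ be the permutation matrix that reverses the basis. The automorphism $g\mapsto w\bar gw^{-1}$ preserves the set of positive roots, exchanges $W$ with its dual, and reverses the list of gaps. So it suffices to prove the claim for $\operatorname{Sym}^h\mathbb C^d$ and $\wedge^h\mathbb C^d$.

Group the rows of $\lambda$ into blocks of equal length. Under $L$, we have $W=\bigoplus_{\theta\in\Theta}W_\theta$. The summands are irreducible, and are distinguished by the number of particles in each block. Here $\theta$ is the highest weight of $W_\theta$, with unit vector $w_\theta$.

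The nonzero gaps are at least $h$, so Pieri's rule gives $V_\lambda\otimes W=\bigoplus_{\theta\in\Theta}V_{\lambda+\theta}$. Let $P_\theta$ be the corresponding projections. Then $P_\theta[\rho_0]$ acts on $W_\eta$ as the scalar
$$q_{\eta\theta}=\|P_\theta(v_\lambda\otimes w_\eta)\|^2,\qquad\text{and}\qquad\sum_\theta q_{\eta\theta}=1 .$$

*Step 1: the matrix $q$ is triangular.* Put $J=\langle v_\lambda|\otimes\mathbf 1$. The range of $P_\theta[\rho_0]=JP_\theta J^\dagger$ is $JV_{\lambda+\theta}$. The map $J$ intertwines the $F_\gamma$, and sends the highest weight vector of $V_{\lambda+\theta}$ to a multiple of $w_\theta$. The range is therefore contained in the space that the $F_\gamma$ generate from $w_\theta$. Thus $q_{\eta\theta}\ne0$ implies $\eta\le\theta$ in the dominance order. If moreover $W_\theta\subseteq D$, it implies $W_\eta\subseteq D$.

*Step 2: the diagonal entries are at least $1/2$.* The expectation of $\Omega$ in $v_\lambda\otimes w_\eta$ is $(\lambda,\eta)$. We have $|\alpha|^2\le h^2$, $|\eta|^2\ge h$ and $(\delta,\alpha-\eta)\le h(d-1)$. So (3) gives
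$$\sum_{\theta>\eta}q_{\eta\theta}\big(\omega(\theta)-\omega(\eta)\big)=\tfrac12\big(c(\alpha)-c(\eta)\big)\le\tfrac12h(h+2d-3).\tag{4}$$
On the other hand,
$$\omega(\theta)-\omega(\eta)=\big(\lambda+\delta+\tfrac12(\theta+\eta),\ \theta-\eta\big).$$
The first argument pairs positively with every simple root, because $\lambda+\theta$ and $\lambda+\eta$ are dominant. For $\theta>\eta$, the difference $\theta-\eta$ is a sum of simple roots. At least one of them has $m_i\neq0$, since the block occupations differ. Hence
$$\omega(\theta)-\omega(\eta)\ge m_i+1-h\ge(h-1)(h+4d-1)\ge h(h+2d-3),$$
where the last step uses $h\ge2$. Comparing with (4) gives $1-q_{\eta\eta}\le\frac12$.

*Step 3: solving the system.* Put $k_\eta=0$ if $W_\eta\not\subseteq D$. For the other $\eta$, working downwards in the dominance order, put
$$k_\eta=q_{\eta\eta}^{-1}\Big(1-\sum_{\theta>\eta}q_{\eta\theta}k_\theta\Big).$$
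If the earlier $k_\theta$ lie in $[0,2]$, the bracket lies in $[0,1]$ by Step 2, and so $k_\eta\in[0,2]$. Thus $K=\sum_\theta k_\theta P_\theta$ is positive. By construction and Step 1, $K[\rho_0]=\Pi_D$. This proves the claim.

Now let $U$ be upper. Its complex conjugate $\overline U$ is a lower subspace of $\overline W$, so the claim gives $K'\ge0$ with $K'[\rho_0]=\Pi_{\overline U}$. The transpose $\Gamma_U(\rho)=K'[\rho]^{\mathsf T}$ is a positive covariant map into $\mathcal B(W)$ with $\Gamma_U(\rho_0)=\Pi_U$. The claim for $D=U^\perp$, together with Lemma 3.1, gives $\mathbf 1-\Gamma_U(\rho)=K[\rho]\ge0$. ∎

### 3.4 The coherent state

**Lemma 3.5.** *Let $H_\lambda$ act on the weight $\theta$ of $W$ as $(\lambda,\theta)$, and let $\omega=\omega(\mu-\lambda)$. Then*
$$(\omega-H_\lambda)\tau=\sum_{\gamma>0}F_\gamma[\tau,E_\gamma].\tag{5}$$

*Proof.* Take the expectation of $\omega P=\Omega P$ in $v_\lambda$. The terms $F_\gamma\otimes E_\gamma$ vanish, because $\langle v_\lambda|F_\gamma=0$. Invariance of $P$ and $E_\gamma v_\lambda=0$ give $\langle v_\lambda|(E_\gamma\otimes\mathbf 1)P|v_\lambda\rangle=[\tau,E_\gamma]$. ∎

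Suppose the weight spaces of $W$ are lines, spanned by unit vectors $w_\theta$. Then $\tau$ is diagonal, and (5) reads
$$\big(\omega-(\lambda,\theta)\big)\tau_\theta=\sum_{\gamma>0}\|E_\gamma w_\theta\|^2(\tau_{\theta+\gamma}-\tau_\theta).\tag{6}$$
Such a $\tau$ is monotone if $\tau_{\theta+\gamma_i}\ge\tau_\theta$ whenever both are weights and $\gamma_i$ is simple. In the Cartan case, $\omega=(\lambda,\alpha)$ and $\tau_\alpha=1$.

**Lemma 3.6.** *For the Cartan channel with $W=\operatorname{Sym}^h\mathbb C^d$, formula (2) holds, and $\tau$ is monotone.*

*Proof.* After a determinant twist, we may assume $\lambda_d=0$. Let $\Pi_x$ project onto the eigenspace $N_x=\lambda_1$ in $V_\lambda$, and put $u_\rho(x)=\operatorname{Tr}\rho\Pi_x$. By the branching rule, this eigenspace is irreducible under the stabilizer of $x$. Since $P$ is proportional to the group average of the projection onto $v_\lambda\otimes e_1^{\otimes h}$, we obtain
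$$P[\rho]=\mathrm{const}\int u_\rho(x)\,|x\rangle\langle x|^{\otimes h}\,dx .$$

Realize $v_\lambda$ as a tensor product of Slater determinants, one for each column. Then $N_x=\lambda_1$ means that every column contains $x$. With $t_n=|x_1|^2+\dots+|x_n|^2$ and $M_n=\lambda_1-\lambda_{n+1}$, this gives
$$u_{\rho_0}=\prod_{n<d}t_n^{m_n}=\prod_{n<d}(t_n/t_{n+1})^{M_n}.$$
The measure $|\langle w_\theta,x^{\otimes h}\rangle|^2dx$ has mass independent of $\theta$. Under it, the ratios $t_n/t_{n+1}$ are independent Beta variables with parameters $(b_n,\ b_{n+1}-b_n)$, where $b_n=\theta_1+\dots+\theta_n+n$. Thus $\tau_\theta$ is proportional to
$$\prod_{n<d}(b_n)_{M_n}/(b_{n+1})_{M_n}.$$
Collecting the factors that contain $b_n$, and using $\tau_\alpha=1$, gives (2). Adding $\gamma_i$ to $\theta$ increases $b_i$ and leaves the other $b_n$ fixed, so $\tau$ is monotone. ∎

**Lemma 3.7.** *For the Cartan channel with $W=\wedge^h\mathbb C^d$, or with $G=SO(n)$ and $W=\mathbb C^n$, the operator $\tau$ is monotone.*

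*Proof.* Let $\mathcal N(\theta)$ be the set of weights of $W$ of the form $\theta+\gamma$ with $\gamma>0$. In both cases, $\|E_\gamma w_\theta\|^2=1$ for these $\gamma$. So (6) becomes
$$D_\theta\tau_\theta=\sum_{\theta'\in\mathcal N(\theta)}\tau_{\theta'},\qquad D_\theta=(\lambda,\alpha-\theta)+|\mathcal N(\theta)|.\tag{7}$$

Let $s$ be the reflection in a simple root $\gamma_i$ of squared length $2$, and let $(\theta,\gamma_i)=1$. Since $s$ permutes the other positive roots, $\mathcal N(s\theta)=\{\theta\}\cup s\mathcal N(\theta)$ and $D_{s\theta}=D_\theta+1+m_i$. Subtracting (7) at $s\theta$ from (7) at $\theta$ gives
$$(D_\theta+1)(\tau_\theta-\tau_{s\theta})=m_i\tau_{s\theta}+\sum_{\theta'\in\mathcal N(\theta)}(\tau_{\theta'}-\tau_{s\theta'}).$$
Every $\theta'=\theta+\gamma$ has $(\theta',\gamma_i)\in\{0,1\}$, because $(\gamma,\gamma_i)\ge-1$. Downward induction on $\theta$ now gives $\tau_\theta\ge\tau_{s\theta}$.

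Only the short simple root $e_r$ of $SO(2r+1)$ remains. Write $\tau_{\pm a}$ for $\tau_{\pm e_a}$, and put $Z=\tau_1+\dots+\tau_{r-1}$. By (7),
$$(\lambda_1-\lambda_r+r)\tau_r=Z+\tau_r=(\lambda_1+r)\tau_0,\qquad(\lambda_1+\lambda_r+r)\tau_{-r}=Z+\tau_0 .$$
These imply $\tau_r\ge\tau_0\ge\tau_{-r}$. ∎

### 3.5 Proofs of Theorems 2.1–2.3

*Proof of Theorem 2.1.* The automorphism used in Proposition 3.4 disposes of the duals. By Lemmas 3.6 and 3.7, the level subspaces are upper. For $h\ge2$ they are Pauli subspaces by Proposition 3.4, and Lemma 3.2 applies.

For $W=\wedge^h\mathbb C^d$, the $i$-th gap of $\lambda_U$ is at most the number of $h$-element sets containing $i$ but not $i+1$. This number is $\binom{d-2}{h-1}$. Proposition 3.3 therefore gives the alternative bound, which also covers $h=1$. ∎

*Proof of Theorem 2.2.* The cases $k=0,d$ are trivial. Otherwise, grade $W=\bigoplus_{j\ge0}W_j$ by $j=(\alpha-\theta,\ e_1+\dots+e_k)$. The group $L=U(k)\times U(d-k)$ acts irreducibly on $W_0$, and $W_0$ is the common kernel of the $E_\gamma$ for the positive roots outside $L$. Let $\sum'$ run over these roots, and let $\tau_j$ be the restriction of $\tau$ to $W_j$.

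Then $\tau_0=\mathbf 1$. Since $\tau$ commutes with $L$, equation (5) becomes
$$\Big(mj+{\sum}'F_\gamma E_\gamma\Big)\tau_j={\sum}'F_\gamma\tau_{j-1}E_\gamma .$$
By induction on $j$, the operator $m^j\tau_j$ has a positive definite limit as $m\to\infty$. For large $m$, all eigenvalues on $W_{j-1}$ therefore exceed all those on $W_j$.

Each level subspace $U$ is then the sum of $W_0,\dots,W_{j-1}$ and an $L$-submodule of $W_j$, so it is upper. Only the $k$-th gap of $\lambda_U$ can be nonzero, and it is bounded in terms of $W$. Proposition 3.3 and Lemma 3.2 finish the proof. ∎

*Proof of Theorem 2.3.* Let $r=\lfloor n/2\rfloor$, and let $U$ be a level subspace. It is upper by Lemma 3.7. So $\lambda_U=e_1+\dots+e_k$ with $0\le k\le r$, or else $n=2r$ and $\lambda_U=e_1+\dots+e_{r-1}-e_r$. We check that $\lambda-\lambda_U$ is dominant.

If $k<r$, the gaps of $\lambda_U$ are at most $1$, and they vanish where those of $\lambda$ do. In the remaining cases $\lambda_U$ has a single nonzero gap, equal to $2$.

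- For $n=2r+1$, the corresponding gap of $\lambda$ is $2\lambda_r$, which is even and nonzero.
- For $n=2r$ and $k=r$, we have $\tau_r>\tau_{-r}$. By (7), $(\lambda_1\mp\lambda_r+r-1)\tau_{\pm r}$ is the same for both signs. Hence $\lambda_r\ge1$ and $\lambda_{r-1}+\lambda_r\ge2$.
- The last case is the mirror image of this one.

Proposition 3.3 and Lemma 3.2 now apply. ∎

### 3.6 The symplectic group

Order the basis of $\mathbb C^{2r}$ as $1,\dots,r,-r,\dots,-1$. In (6), the coefficient linking an index $a$ to an earlier index $b$ is $1$, except that it is $2$ when $b=-a$. Also $\omega=\lambda_i-i+1$. Put $\ell_a=\lambda_a+r+1-a$ for $a>0$, and $\ell_{-a}=-\ell_a$. Then (6) becomes
$$(\ell_i-\ell_a)\tau_a=\sum_{b\text{ before }a}\tau_b+\begin{cases}0,&a>0,\\ \tau_{-a},&a<0.\end{cases}\tag{8}$$
Thus the entries before $i$ vanish, and the others are determined by $\tau_i>0$.

*Proof of Theorem 2.4(b).* Here $(\ell_{r-2},\ell_{r-1},\ell_r)=(6,4,2)$. Rescale $P$ so that $\tau_{r-2}=256$. Then (8) gives

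| $a$ | $r-2$ | $r-1$ | $r$ | $-r$ | $-(r-1)$ | $-(r-2)$ |
|---|---|---|---|---|---|---|
| $\tau_a$ | 256 | 128 | 96 | 72 | 68 | 73 |

and all later entries equal $99/2$. Hence $s_4(\tau)=480+73=553$. As a check, for $r=3$ the entries sum to $693$, and $693/256=1386/512=\dim V_\mu/\dim V_\lambda$.

Let $U(3)\subset Sp(2r)$ act on $X=\operatorname{span}(e_{r-2},e_{r-1},e_r)$, and dually on the span $X'$ of $e_{-(r-2)},e_{-(r-1)},e_{-r}$. From $v_\lambda$ it generates the representation with highest weight $(3,2,1)$. Up to a determinant twist, this is the space of traceless $3\times3$ matrices $\psi$, with $v_\lambda$ the matrix unit $E_{13}$.

Apply Lemma 3.1 to this representation of $U(3)$. For every unit vector $\psi$ in it, the compression of $P[|\psi\rangle\langle\psi|]$ to $X$ has trace $480$. Its compression to $X'$ is
$$68\cdot\mathbf 1+5(\psi\psi^\dagger)^{\mathsf T}+4(\psi^\dagger\psi)^{\mathsf T},$$
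since this expression is covariant and equals $\operatorname{diag}(73,68,72)$ at $E_{13}$.

For $\psi=\operatorname{diag}(2,-1,-1)/\sqrt6$, its first diagonal entry is $68+9\cdot\frac23=74$. Four diagonal entries of the output therefore sum to $554>s_4(\tau)$. ∎

*Proof of Theorem 2.4(a).* The case $r=1$ is $SU(2)$ [LS14]. For $r=2$ we must bound $s_1,s_2,s_3$.

Realize $v_\lambda$ in a tensor power of $\operatorname{span}(e_1,e_2)$. In such a tensor power, a highest weight vector for $U(2)$ is also one for $Sp(4)$ and for $U(4)$. Hence $V_\lambda$ lies in the representation of $U(4)$ with the same diagram. Moreover, the summand $V_\mu$ lies in the corresponding summand for $U(4)$, and has the same highest weight vector.

Let $P'$ be the projection for $U(4)$, and let $\tau'=P'[\rho_0]$. Then $P[\rho]\le P'[\rho]$ and $\tau_i=\tau'_i$. Comparing (6) for the two groups shows that the entry following $\tau_i$ also agrees with that of $\tau'$: in both groups it is $\tau_i/(\lambda_i-\lambda_{i+1}+1)$, with $\lambda_3=0$. The theorem of [R] recalled in Section 2.2 now gives $s_k(P[\rho])\le s_k(\tau)$ for $k=1,2$.

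If $i=2$, then $\tau_1=0$, and the bound on $s_3$ is trivial. If $i=1$, it suffices to show that $P[\rho]\ge\tau_{-2}\mathbf 1$. With $D=\ell_1-\ell_2$, equation (8) gives
$$\tau_1-\tau_2=\frac{\lambda_1-\lambda_2}{D},\qquad\tau_2-\tau_{-2}=\frac{2\lambda_2}{D(\ell_1+\ell_2)},\qquad\tau_{-1}-\tau_{-2}=\frac{(\lambda_1-\lambda_2)\lambda_2}{\ell_1D(\ell_1+\ell_2)}.$$
Let $U_n$ be spanned by the first $n$ basis vectors. Then
$$\tau-\tau_{-2}\mathbf 1=(\tau_1-\tau_2)\Pi_{U_1}+(\tau_2-\tau_{-2})\Pi_{U_2}+(\tau_{-1}-\tau_{-2})(\mathbf 1-\Pi_{U_3}).$$
We have $\lambda_{U_1}=\lambda_{U_3}=e_1$ and $\lambda_{U_2}=e_1+e_2$. By Proposition 3.3, each $U_n$ that occurs with a nonzero coefficient is a Pauli subspace. Lemma 3.1 then writes $P[\rho]-\tau_{-2}\mathbf 1$ as a sum of positive operators. ∎

### 3.7 The semiclassical limit

Let $\lambda=(m^k)$ with $1\le k<d$. Recall from Lemma 3.6 the function $u_\rho(x)=\operatorname{Tr}\rho\Pi_x$ on projective space. Integrals are over the invariant probability measure. For the coherent state, $u_0:=u_{\rho_0}=t^m$, where $t=|x_1|^2+\dots+|x_k|^2$.

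**Proposition 3.8.** *For every density matrix $\rho$ and every continuous convex $f$, we have $\int f(u_\rho)\le\int f(u_0)$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. Write $u=u_\rho$.

For a function $\phi$ on projective space, put
$$\Delta\phi=\sum_y\partial_z\partial_{\bar z}\phi(x+zy),\qquad|\nabla\phi|^2=\sum_y|\partial_z\phi(x+zy)|^2,$$
evaluated at $z=0$, where $y$ runs over an orthonormal basis of $x^\perp$. Then $\Delta t=k-dt$ and $|\nabla t|^2=t(1-t)$.

*Step 1: two linear identities.* Let $p(x)$ be the probability that $N_x=m-1$. Let $\tilde u$ be the analogue of $u$ for the marginal of $\rho$ on the first factor of $V_{((m-1)^k)}\otimes\wedge^k\mathbb C^d\supseteq V_\lambda$. For $\rho_0$, we have $p=mt^{m-1}(1-t)$ and $\tilde u=\tilde u_0:=t^{m-1}$. Differentiating gives
$$\Delta u=(m+k-1)p-m(d-k)u,\qquad\tilde u=u+p/m.\tag{9}$$
By Lemma 3.1, these identities hold for all $\rho$.

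*Step 2: a gradient bound.* Let $E_{yx}$ denote the action of $|y\rangle\langle x|$. The derivative $\partial_zu(x+zy)$ at $z=0$ is
$$\operatorname{Tr}\rho[E_{yx},\Pi_x]=\operatorname{Tr}\rho E_{yx}\Pi_x .$$
The operator $E_{yx}\Pi_x$ maps the eigenspace $N_x=m$ to the eigenspace $N_x=m-1$. Its squared norm is at most $m$, since $E_{xy}E_{yx}\Pi_x=(m-N_y)\Pi_x$. Cauchy–Schwarz, followed by maximization over unit vectors $y\perp x$, gives
$$|\nabla u|^2\le m\,u\,p,$$
with equality for $\rho_0$. Put $\beta=(k-1)/m$. Together with (9), this yields, where $u>0$,
$$\operatorname{div}\big(u^{-\beta-1}\nabla u\big)\ge-m(d-k)\,u^{-\beta}.\tag{10}$$

*Step 3: level sets.* Let $\chi$ be smooth, nondecreasing and zero near $0$, and put $\zeta(y)=\int_0^ya^{\beta+1}\chi'(a)\,da$. Two integrations by parts and (10) give
$$-\int\chi(u)\Delta u=\int\zeta'(u)\,u^{-\beta-1}|\nabla u|^2\le m(d-k)\int\zeta(u)\,u^{-\beta}.$$
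Fix $s>0$, let $\chi$ tend to the indicator of $(s,\infty)$, and put $E=\{u>s\}$. Using (9), we obtain
$$(m+d-1)\int_Eu\le(m+k-1)\int_E\tilde u+(d-k)\,s^{1+\beta}\int_Eu^{-\beta}.\tag{11}$$
Equality holds for $\rho_0$, with $E_0=\{u_0>s\}$.

*Step 4: comparison.* The functions $u$ and $u_0$ have the same mean. It therefore suffices to show that
$$R(s):=\int(u-s)_+-\int(u_0-s)_+\le0\qquad(s\ge0).$$
If $u$ is constant, this is Jensen's inequality. Otherwise its level sets are null, by real analyticity. Then $R$ is continuously differentiable, and vanishes at $0$ and on $[1,\infty)$.

Suppose that $R$ has a positive maximum at $s$. From $R'(s)=0$ we get $|E|=|E_0|$, and hence $\int_Eu-\int_{E_0}u_0=R(s)$. With $b=s^{(m-1)/m}$, the induction hypothesis gives
$$\int_E\tilde u\le b|E|+\int(\tilde u-b)_+\le b|E_0|+\int(\tilde u_0-b)_+=\int_{E_0}\tilde u_0 .$$
Taylor's formula for $y^{-\beta}$ at $y=s$, together with $R(a)\le R(s)$, gives
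$$\int_Eu^{-\beta}-\int_{E_0}u_0^{-\beta}=-\beta s^{-\beta-1}R(s)+\beta(\beta+1)\int_s^\infty a^{-\beta-2}R(a)\,da\le0 .$$
Subtracting from (11) the corresponding equality for $\rho_0$ now gives $(m+d-1)R(s)\le0$, a contradiction. ∎

*Proof of Theorem 2.7.* The cases $k=0,d$ are trivial, and we use induction on $k$. The range of $\Pi_{e_1}$ is the representation $(m^{k-1})$ of the stabilizer $U(d-1)$ of $e_1$, with highest weight vector $v_\lambda$. So for $g'\in U(d-1)$,
$$Q_\rho(gg')=u_\rho(ge_1)\,Q_{\rho'}(g'),$$
where $\rho'$ is the normalized compression of $g^{-1}\rho g$ to that range. If $\rho$ is coherent, then so is $\rho'$, because projecting a Slater determinant onto the states that contain $e_1$ gives a multiple of a Slater determinant.

Let $q$ be the Husimi function of a coherent state of $U(d-1)$, and put $F(y)=\int f(yq(g'))\,dg'$. This function is convex. The induction hypothesis and Proposition 3.8 give
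$$\int f(Q_\rho)\le\int F(u_\rho)\le\int F(u_0)=\int f(Q_{\rho_0}).\qquad∎$$

### 3.8 The mixed minimizers

*Proof of Proposition 2.6.* Put $\Psi_-(\rho)=\operatorname{Tr}_{V_\lambda}T\rho T^\dagger$, and write $\phi$ also for $|\phi\rangle\langle\phi|$. We use the following consequence of [R, Thms. 2.1 and 2.8]. After a unitary change of basis, a pure minimizer $\phi$ lies in the module generated from $v_{\lambda+e_j}$ by the subgroup fixing $e_1,\dots,e_j$. In that basis, $\Psi_-(\phi)=\operatorname{diag}(\xi_1,\dots,\xi_j,0,\dots,0)$ with all $\xi_a>0$.

In particular, $\langle\phi,N_{e_j}\phi\rangle=\lambda_j+1$. Also $\langle\phi,N_x\phi\rangle\le\lambda_{j+1}$ for every unit vector $x$ orthogonal to the support of $\Psi_-(\phi)$.

Let $\rho$ be a minimizer whose support contains orthonormal vectors $\phi,\phi'$. By strict concavity of the entropy, all unit vectors in the support are minimizers with the same output under $\Phi_-$. Polarization gives $\Phi_-(|\phi\rangle\langle\phi'|)=0$, which says that $\Psi_-(\phi)$ and $\Psi_-(\phi')$ have orthogonal supports. In particular $j<d$.

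Since $T$ is an intertwiner,
$$\langle\phi,N_x\phi\rangle=\operatorname{Tr}N_x\Phi_-(\phi)+\langle x,\Psi_-(\phi)x\rangle,$$
and likewise for $\phi'$. Take $x=e_j$ in the basis belonging to $\phi$. Comparing the two identities gives
$$\lambda_j+1-\xi_j\le\lambda_{j+1}\le\lambda_j .$$
Hence $\xi_j=1$, which forces $j=1$, and $\lambda_2=\lambda_1$.

Conversely, for $j=1$ the minimal entropy is zero. So the minimizers are the states with $T\rho T^\dagger=|\eta\rangle\langle\eta|\otimes\sigma$. The range of $T$ is the eigenspace of $\Omega$ for its largest eigenvalue $\lambda_1$, and the expectation of $\Omega$ in $\eta\otimes x$ is $\langle\eta,N_x\eta\rangle$. Thus $\eta\otimes x$ lies in this range exactly when $N_x\eta=\lambda_1\eta$. If $\lambda_1=\lambda_2$, this holds for $\eta=v_\lambda$ with both $x=e_1$ and $x=e_2$. ∎

## References

[ABRR] D. Arnaudon, E. Buffenoir, E. Ragoucy and Ph. Roche, *Universal solutions of quantum dynamical Yang–Baxter equations*, Lett. Math. Phys. 44 (1998).

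[GO] M. Á. García-Ferrero and J. Ortega-Cerdà, *Stability of the generalized Wehrl entropy and the local concentration of homogeneous polynomials*, arXiv:2603.14568.

[KNOT] A. Kulikov, F. Nicola, J. Ortega-Cerdà and P. Tilli, *A monotonicity theorem for subharmonic functions on manifolds*, arXiv:2212.14008.

[Ko] B. Kostant, *Eigenvalues of a Laplacian and commutative Lie subalgebras*, Topology 3, suppl. 2 (1965).

[LS14] E. H. Lieb and J. P. Solovej, *Proof of an entropy conjecture for Bloch coherent spin states and its generalizations*, Acta Math. 212 (2014).

[LS16] E. H. Lieb and J. P. Solovej, *Proof of the Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states*, Commun. Math. Phys. 348 (2016).

[MOA] A. W. Marshall, I. Olkin and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed., Springer, 2011.

[NT] F. Nicola and P. Tilli, *The Faber–Krahn inequality for the short-time Fourier transform*, Invent. Math. 230 (2022).

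[R] R. Reuvers, *Minimal output entropy for the channels that add or remove a box of a Young diagram, and a Pauli principle for every permutation symmetry*, arXiv:2609.33498.

[Su] A. Sugita, *Proof of the generalized Lieb–Wehrl conjecture for integer indices larger than one*, arXiv:nlin/0208007.
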